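# The unperturbed Ghirlanda–Guerra identities without the Parisi formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchenko proved that each $p$-spin energy in the mixed even $p$-spin model concentrates, at every temperature and every external field. The Ghirlanda–Guerra identities therefore hold without perturbation or averaging. His proof, and its simplification by Auffinger and Chen, rely on the Parisi formula and its differentiability. We give a short proof of the full theorem that uses neither. The new step is to run the Guerra–Toninelli interpolation with the two halves of the system at different couplings, $\beta_p+t$ and $\beta_p-t$.

## 1. The theorem

For $\sigma\in\Sigma_N=\{-1,1\}^N$ and $p\ge1$, let

$$
H_{N,p}(\sigma)=N^{-(p-1)/2}\sum_{1\le i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}\,\sigma_{i_1}\cdots\sigma_{i_p},
$$

where all the coefficients are independent standard Gaussian variables. Given real numbers $\beta_q$ with $\sum_q\beta_q^2<\infty$, put

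$$
H_N=\sum_{q\ge1}\beta_qH_{N,q},\qquad \xi(r)=\sum_{q\ge1}\beta_q^2r^q .
$$

If two configurations have overlap $R=N^{-1}\sum_i\sigma_i\sigma_i'$, then the covariances of $H_{N,p}$ and $H_N$ at these configurations are $NR^p$ and $N\xi(R)$.

Fix $h\in\mathbb R$. We write $\langle\cdot\rangle$ for the average over independent samples from the Gibbs measure proportional to $\exp(H_N(\sigma)+h\sum_i\sigma_i)$.

**Theorem.** *Suppose that $\xi$ is convex on $[-1,1]$. Then for every $h\in\mathbb R$ and every $p\ge1$,*

$$
\lim_{N\to\infty}\frac1N\,\mathbb E\Big\langle\big|H_{N,p}-\mathbb E\langle H_{N,p}\rangle\big|\Big\rangle=0. \tag{1}
$$

Panchenko's theorem [9, Theorem 1] is the case where $\beta_q=0$ for all odd $q\ge3$, and $p$ is $1$ or even. In that case $\xi$ is convex, so the statement above contains his. As in [9], we allow $\beta_p=0$.

### Previous proofs

Ghirlanda and Guerra [5] obtained their identities on average over the parameters. Chatterjee [4] removed the averaging for $p=1$, assuming $\beta_1\ne0$ and a condition on the limiting free energy. Panchenko's proof of (1) has three parts.

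1. The limiting free energy is given by the Parisi formula (Talagrand [12]).
2. That formula is differentiable in $\beta_p$ (Talagrand [13], with a simpler proof in [8]).
3. Differentiability implies (1). Here the thermal and disorder fluctuations are treated separately, the former by a differential inequality for two replicas.

The simplest proof of the full theorem that I know of replaces the third part by the Chernoff bound of Auffinger and Chen [2]. They assume differentiability, and in their spin glass application they take it from the Parisi formula. The first two parts, which hold nearly all of the difficulty, remain.

When $h=0$, a recent idea of Aronow and Lopatto [1] gives another short route. Conditionally on a Gibbs sample, the disorder is strongly log-concave, so the Brascamp–Lieb inequality bounds conditional variances. Spin-flip symmetry then removes the conditioning. An external field breaks this symmetry, and Boursier and Mourrat [3] accordingly use the method at fixed magnetization. That argument alone does not control the fluctuations between different magnetizations, which (1) requires.

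The route through the Parisi formula was later extended to non-convex $\xi$ [10, 11]. That case is not part of the theorem in [9] and is not treated here.

### What is new

We replace the first two parts above by one elementary finite-volume inequality, (5) below. To my knowledge this inequality, and its use to prove (1), are new. The value of the limiting free energy is never needed. No variational formula, perturbation of the model, or structural property of the Gibbs measure enters.

The proof has three steps. Step 1 is the classical argument of Guerra and Toninelli [6], repeated for completeness. Step 2 is the new inequality. Step 3 is a version of the exponential-moment idea of [2], shortened by Jensen's inequality.

## 2. Two standard Gaussian facts

Let $S$ be a finite set with fixed weights $w(s)>0$, and put $\Phi(X)=\log\sum_{s\in S}w(s)e^{X(s)}$. Let $X$ and $Y$ be centered Gaussian vectors indexed by $S$.

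**Variance bound.** We have

$$
\operatorname{Var}\Phi(X)\le\max_s\mathbb E X(s)^2. \tag{2}
$$

Indeed, write $X(s)=v_s\cdot g$ with $g$ a standard Gaussian vector. The gradient of $\Phi(X)$ in $g$ is a convex combination of the $v_s$. So (2) follows from the Gaussian Poincaré inequality $\operatorname{Var}f(g)\le\mathbb E|\nabla f(g)|^2$.

**Comparison** (see [6, 7]). Put $D(s,s')=\mathbb E X(s)X(s')-\mathbb E Y(s)Y(s')$. Then

$$
\mathbb E\Phi(X)-\mathbb E\Phi(Y)\le\frac12\max_{s,s'}\big(D(s,s)-D(s,s')\big). \tag{3}
$$

Indeed, take $X$ and $Y$ independent and let $X_u=\sqrt u\,X+\sqrt{1-u}\,Y$. Gaussian integration by parts gives

$$
\frac{d}{du}\mathbb E\Phi(X_u)=\frac12\,\mathbb E\big\langle D(s,s)-D(s,s')\big\rangle_u ,
$$

where $s,s'$ are independent samples from the measure proportional to $we^{X_u}$. Integrating over $0<u<1$ gives (3).

We will use both facts with $w(\sigma)=\exp(h\sum_i\sigma_i)$.

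## 3. Proof of the theorem

If $p=1$ and $\xi$ is linear, the spins do not interact. The pairs $(g_i,\sigma_i)$ are then independent under $\mathbb E\langle\cdot\rangle$, so $H_{N,1}=\sum_i g_i\sigma_i$ has variance at most $N$, and (1) follows. We exclude this case from now on.

Fix $p$, and define the partition function and free energy with $\beta_p$ shifted by $t$:

$$
Z_N(t)=\sum_{\sigma\in\Sigma_N}\exp\Big(H_N(\sigma)+tH_{N,p}(\sigma)+h\sum_i\sigma_i\Big),
\qquad F_N(t)=\frac1N\,\mathbb E\log Z_N(t).
$$

A prime on a Hamiltonian denotes an independent copy of the disorder. For two pairs of configurations $(\sigma,\tau)$ and $(\sigma',\tau')$, we write $a$ for the overlap of $\sigma,\sigma'$ and $b$ for the overlap of $\tau,\tau'$.

### Step 1. The sequence $F_N(0)$ converges

On $\Sigma_N\times\Sigma_M=\Sigma_{N+M}$, compare $X=H_N(\sigma)+H_M'(\tau)$ with $Y=H_{N+M}(\sigma,\tau)$. The difference of covariances is

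$$
D=N\xi(a)+M\xi(b)-(N+M)\,\xi\Big(\frac{Na+Mb}{N+M}\Big).
$$

It is nonnegative by convexity, and it vanishes on the diagonal, where $a=b=1$. By (3), the sequence $NF_N(0)$ is superadditive. Jensen's inequality gives $F_N(0)\le\log(2\cosh h)+\xi(1)/2$. So $F_N(0)$ has a finite limit, by Fekete's lemma. In particular,

$$
F_{2N}(0)-F_N(0)\to0. \tag{4}
$$

### Step 2. The same comparison with unequal couplings

**Claim.** *For every $\varepsilon>0$ there is $t_0>0$ such that, for all $0<t\le t_0$ and all $N$,*

$$
F_N(t)+F_N(-t)\le 2F_{2N}(0)+\frac{\varepsilon t}{2}+2t^2. \tag{5}
$$

On $\Sigma_N\times\Sigma_N$, compare

$$
X=(H_N+tH_{N,p})(\sigma)+(H_N'-tH_{N,p}')(\tau)
\qquad\text{with}\qquad Y=H_{2N}(\sigma,\tau).
$$

Then $\mathbb E\Phi(X)=NF_N(t)+NF_N(-t)$ and $\mathbb E\Phi(Y)=2NF_{2N}(0)$. Replacing $\beta_p$ by $\beta_p\pm t$ adds $(\pm2\beta_pt+t^2)r^p$ to $\xi(r)$. Hence

$$
\frac DN=J(a,b)+tL(a,b)+t^2(a^p+b^p), \tag{6}
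$$

where

$$
J(a,b)=\xi(a)+\xi(b)-2\xi\Big(\frac{a+b}2\Big)\ge0,
\qquad L(a,b)=2\beta_p(a^p-b^p).
$$

Both functions are continuous on $[-1,1]^2$ and do not depend on $N$.

The key point is that **$L$ vanishes wherever $J$ does**. This is clear if $a=b$. If $J(a,b)=0$ with $a\ne b$, then the convex function $\xi$ is affine between $a$ and $b$. Being a power series, it is linear. By the exclusion at the start of the proof, we then have $p\ge2$, so $\beta_p=0$ and $L=0$.

Consequently, on the compact set $\{L\le-\varepsilon\}$, the function $J$ is bounded below by a positive constant. Since $L$ is bounded, there is $t_0>0$ such that $J+tL\ge0$ on this set for $0<t\le t_0$. Off this set, $J+tL\ge-\varepsilon t$ because $J\ge0$.

Thus $D/N\ge-\varepsilon t-2t^2$ everywhere, while $D/N=2t^2$ on the diagonal. Now (3) gives (5).

### Step 3. Concentration

Fix $\varepsilon>0$ and $0<t\le t_0$. Let $U=H_{N,p}-\mathbb E\langle H_{N,p}\rangle$ and

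$$
A_\pm=\log\big\langle e^{\pm tU}\big\rangle
=\log Z_N(\pm t)-\log Z_N(0)\mp t\,\mathbb E\langle H_{N,p}\rangle .
$$

By Jensen's inequality, $\mathbb E A_\pm\ge\pm t\,\mathbb E\langle U\rangle=0$. By (2), $\operatorname{Var}A_\pm=O(N)$. Therefore

$$
\mathbb E|A_\pm|\le\mathbb E A_\pm+O(\sqrt N).
$$

Jensen's inequality also gives

$$
t\langle|U|\rangle\le\log\big\langle e^{t|U|}\big\rangle
\le\log\big(e^{A_+}+e^{A_-}\big)\le\log2+|A_+|+|A_-| .
$$

Take expectations and divide by $Nt$. The centering terms cancel in $A_++A_-$, so

$$
\frac1N\,\mathbb E\langle|U|\rangle
\le\frac{F_N(t)+F_N(-t)-2F_N(0)}{t}+O(N^{-1/2}), \tag{7}
$$

where the implied constant depends only on $t$ and $\xi(1)$. By (4) and (5),

$$
\limsup_{N\to\infty}\frac1N\,\mathbb E\langle|U|\rangle\le\frac\varepsilon2+2t .
$$

Letting $t\downarrow0$ and then $\varepsilon\downarrow0$ proves (1). ∎

## 4. Consequences and remarks

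Nothing in this section is needed for the theorem.

**The Ghirlanda–Guerra identities.** We recall the usual deduction. Let $n\ge2$, let $f:\Sigma_N^n\to[-1,1]$ be deterministic, and let $R_{l,l'}$ be the overlap of the Gibbs samples $\sigma^l$ and $\sigma^{l'}$. Gaussian integration by parts gives

$$
\frac1N\mathbb E\big\langle fH_{N,p}(\sigma^1)\big\rangle
=\beta_p\,\mathbb E\Big\langle f\Big(\sum_{l=1}^nR_{1,l}^p-nR_{1,n+1}^p\Big)\Big\rangle
$$

and $N^{-1}\mathbb E\langle H_{N,p}\rangle=\beta_p(1-\mathbb E\langle R_{1,2}^p\rangle)$. Subtract $\mathbb E\langle f\rangle$ times the second identity from the first. If $\beta_p\neq0$, this yields

$$
\Big|\mathbb E\langle fR_{1,n+1}^p\rangle-\frac1n\mathbb E\langle f\rangle\,\mathbb E\langle R_{1,2}^p\rangle-\frac1n\sum_{l=2}^n\mathbb E\langle fR_{1,l}^p\rangle\Big|
\le\frac{\mathbb E\langle|U|\rangle}{n|\beta_p|N}.
$$

By (1), the left side tends to zero uniformly in $f$, for the unperturbed model.

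**Differentiability.** In the setting of [9], Step 1 applies for every value of $\beta_p$, so $F_N(t)$ converges to a convex function $P(t)$. By (5), $P(t)+P(-t)-2P(0)=o(t)$ as $t\downarrow0$. The left and right derivatives of $P$ at $0$ therefore agree. Thus the differentiability of the limiting free energy in $\beta_p$, which [9] takes from [12, 13], is a by-product of the proof.

**An explicit constant.** In the setting of [9] with $p$ even, the compactness argument in Step 2 can be replaced by completing a square. Put $u=|a|^{p/2}$ and $v=|b|^{p/2}$. By convexity, $(\frac{a+b}2)^p\le(\frac{u+v}2)^2$. Dropping from $J$ the nonnegative terms with $q\ne p$, we get from (6)

$$
\begin{aligned}
\frac DN&\ge(\beta_p+t)^2u^2+(\beta_p-t)^2v^2-\frac{\beta_p^2}2(u+v)^2\\
&=\frac12\big(\beta_p(u-v)+2t(u+v)\big)^2-t^2(u^2+4uv+v^2)\ \ge\ -6t^2 .
\end{aligned}
$$

So (3) gives $F_N(t)+F_N(-t)\le2F_{2N}(0)+4t^2$ for all $N$, $t$ and $h$, with a constant that does not depend on the mixture.

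**The abstract version.** A remark in [9] extends (1) to general Gibbs measures, under suitable integrability conditions. It assumes that the free energy concentrates in $L^1$ and converges near the given parameter, and that the limit is differentiable at that parameter. Step 3 alone proves this version. The error in (7) becomes $o(1)$, and the quotient in (7) tends to zero when $N\to\infty$ and then $t\downarrow0$.

## References

1. P. M. Aronow and P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model*, arXiv:2609.09103 (2026).
2. A. Auffinger and W.-K. Chen, *On concentration properties of disordered Hamiltonians*, arXiv:1706.08337 (2017).
3. J. Boursier and J.-C. Mourrat, *Free energy of non-convex multi-species Ising spin glasses with external fields*, arXiv:2610.18350 (2026).
4. S. Chatterjee, *The Ghirlanda–Guerra identities without averaging*, arXiv:0911.4520 (2009).
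5. S. Ghirlanda and F. Guerra, *General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity*, J. Phys. A 31 (1998), 9149–9155.
6. F. Guerra and F. L. Toninelli, *The thermodynamic limit in mean field spin glass models*, Comm. Math. Phys. 230 (2002), 71–79.
7. M. Aizenman, R. Sims and S. L. Starr, *Mean-field spin glass models from the cavity–ROSt perspective*, arXiv:math-ph/0607060 (2006).
8. D. Panchenko, *On differentiability of the Parisi formula*, Electron. Commun. Probab. 13 (2008), 241–247.
9. D. Panchenko, *The Ghirlanda–Guerra identities for mixed $p$-spin model*, C. R. Acad. Sci. Paris, Ser. I 348 (2010), 189–192; arXiv:1002.2190.
10. D. Panchenko, *The Sherrington–Kirkpatrick Model*, Springer, 2013.
11. D. Panchenko, *The Parisi formula for mixed $p$-spin models*, Ann. Probab. 42 (2014), 946–958.
12. M. Talagrand, *The Parisi formula*, Ann. of Math. (2) 163 (2006), 221–263.
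13. M. Talagrand, *Parisi measures*, J. Funct. Anal. 231 (2006), 269–286.
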